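\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\gD}{\mathfrak D}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}

\title[Commuting differential operators of genus one]{A matrix Weierstrass equation and closed formulae for commuting differential operators of genus one}
\author{Claude}
\date{Autonomous unpublished manuscript}

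\begin{document}

\begin{abstract}
We find the general pair of commuting ordinary differential operators of genus one in ranks four and five, continuing the work of Krichever and Novikov (rank two) and Mokhov (rank three). We prove that the series ends there: a closed formula with the Tyurin points among its arbitrary functions exists precisely in rank at most five. For monic operators, a closed formula exists precisely in rank at most three. The proofs rest on a description of all genus one pairs, of any rank and on any Weierstra\ss{} cubic, by a matrix version of the equation of the $\wp$--function.
\end{abstract}

\maketitle

This article is about explicit formulae for commuting differential operators whose spectral curve is a Weierstra\ss{} cubic $E$, smooth or singular, with affine part
$$
E_0:\quad y^2=R(x),\qquad R(x)=4x^3-g_2x-g_3 .
$$
By a \emph{Weierstra\ss{} pair of rank $r$} we mean commuting operators $L,M$ of orders $2r,3r$, with invertible leading coefficients, such that $M^2=R(L)$. In rank one, such pairs go back to Wallenberg \cite{Wa}:
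\begin{equation}\label{E:Wall}
L=\partial^2-2\wp,\qquad M=2\partial^3-6\wp\,\partial-3\wp' .
\end{equation}

Commuting operators of higher rank were classified by Krichever \cite{Kr}, but his classification does not produce their coefficients. For that purpose Krichever and Novikov introduced the equations of deformation of the Tyurin parameters, and solved them in genus one and rank two \cite{KN}; see also \cite{De,Gru}. Their answer involves two points of $E$, the \emph{Tyurin points}, which move arbitrarily subject to having a constant sum. Mokhov found the general pair of rank three in 1982 \cite{Mo1,Mo2}. In rank four and higher, to our knowledge, only special examples have been available; see \cite{Mo3} and the survey \cite{Mi}.

The spectral sheaves of the rank two pairs were computed by Previato and Wilson for smooth $E$ \cite{PW}, and by Burban and Zheglov for singular $E$ \cite{BZ}. The latter authors also raise the question of extending the deformation of Tyurin parameters to singular curves.

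\smallskip
\noindent
\textbf{Problem}. For which $r$ can the general Weierstra\ss{} pair be written in closed form, that is, through arbitrary functions and finitely many of their derivatives? What are the formulae?

\smallskip
Call a closed formula \emph{of Krichever--Novikov type} if the $r$ Tyurin points, whose sum is always constant, involve only $r-1$ of its arbitrary functions. Precise definitions are given in Section \ref{SS:def}.

\begin{main}
Let $E$ be any Weierstra\ss{} cubic and $r\ge2$.
\begin{enumerate}
\item A general closed formula of Krichever--Novikov type exists if and only if $r\le5$. In rank four it is rational. In rank five it requires a square root and one equation of degree at most six.
\item A general closed formula for \emph{monic} pairs, of any type, exists if and only if $r\le3$.
\item If $E$ is cuspidal, then a general closed formula exists in every rank.
\end{enumerate}
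\end{main}

Any pair becomes monic after a change of variable, at the cost of one quadrature. Part (2) shows that from rank four on this quadrature cannot be removed. One case is not decided here: for $E$ smooth or nodal and $r\ge6$, we do not know whether there is a general closed formula which is neither monic nor of Krichever--Novikov type.

We start from the idea of \cite{BZ} that the spectral sheaf should be replaced by its Fourier--Mukai transform. This is a torsion sheaf of length $r$, that is, a pair of commuting $r\times r$ matrices with $Y^2=R(X)$. We let it depend on the base point $z$ and find that it obeys a matrix form of the equations $x'=y$, $y'=\frac12R'(x)$. Both $L$ and $M$ are then given by short expressions in $X$, $Y$ and one arbitrary operator $K$ of order $r$. When $X$ and $Y$ are diagonalized, what remains is a system of $r-1$ orthogonality relations, of which the first four can be solved without integration.

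Section \ref{S:matrix} establishes the matrix description, for all ranks and all spectral sheaves (Theorem \ref{T:corr}). Section \ref{S:formulae} contains the closed formulae (Theorem \ref{T:five} and Proposition \ref{P:cusp}). The negative statements are proved in Section \ref{S:no} (Theorems \ref{T:monic} and \ref{T:six}).

\smallskip
\noindent
\textit{List of notations}.

\smallskip
\noindent
1.~$O=\CC\{z\}$ is the ring of convergent power series and $\gD=O[\partial]$. The operators of order less than $n$ form the left $O$--module $\gD_{<n}$. Bold letters denote matrices over $\gD$. Section \ref{S:matrix} holds verbatim for formal power series.

\smallskip
\noindent
2.~$R[s,t]=\bigl(R(s)-R(t)\bigr)/(s-t)=4(s^2+st+t^2)-g_2$.

\smallskip
\noindent
3.~For a square matrix $Z$, we write $Z_-$ and $Z_+$ for left and right multiplication by $Z$. If $\nabla=\partial+A$ acts on columns, then it acts on square matrices by $\nabla Z=Z'+[A,Z]$.

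\section{The matrix Weierstra\ss{} equation}\label{S:matrix}

\subsection{Admissible triples}
A \emph{triple} $(\nabla,v,w)$ consists of $\nabla=\partial+A$ with $A\in\Mat_r(O)$, a column $v$ and a row $w$ over $O$. Put
$$
\xi=vw,\qquad v_k=\nabla^kv,\qquad w_0=w,\qquad w_{l+1}=w_l'-w_lA .
$$
For any column $\varphi$ we have
\begin{equation}\label{E:leib}
(w_l\varphi)'=w_{l+1}\varphi+w_l\nabla\varphi .
\end{equation}
The \emph{condition of level $j$} requires that $w_lv_k=0$ whenever $k+l=j$. If it holds at level $j-1$, then by (\ref{E:leib}) the products of level $j$ agree up to alternating signs. Thus each level imposes one equation.

\begin{definition}
A triple is \emph{admissible} if it satisfies the conditions of levels $0,\dots,r-2$ and $c:=w_{r-1}v$ is a unit.
\end{definition}

In this case the matrix $(w_lv_k)_{0\le k,l<r}$ is invertible, so $v_0,\dots,v_{r-1}$ and $w_0,\dots,w_{r-1}$ are bases. The next lemma is in essence the Brunovsk\'y normal form of linear control theory.

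\begin{lemma}\label{L:triple}
For an admissible triple, there is an inverse in $\Mat_{r+1}(\gD)$:
\begin{equation}\label{E:inverse}
\begin{pmatrix}\nabla&v\\ w&0\end{pmatrix}^{-1}=\begin{pmatrix}\bG&\bB\\ \bC&K\end{pmatrix}.
\end{equation}
The entries of $\bG$ and $\bC$ lie in $\gD_{<r}$, those of $\bB$ form a basis of $\gD_{<r}$, and $K=-c^{-1}\partial^r+\cdots$. Every operator $K$ of order $r$ with invertible leading coefficient comes from an admissible triple, unique up to a change of frame in $O^r$.
\end{lemma}

\begin{proof}
Given $g\in O^r$ and $\psi\in O$, we solve $\nabla\varphi+v\kappa=g$, $w\varphi=\psi$. The first equation is equivalent to
$$
(w_l\varphi)'=w_{l+1}\varphi+w_lg-(w_lv)\kappa,\qquad 0\le l\le r-1 .
$$
The equations with $l\le r-2$ determine $w_1\varphi,\dots,w_{r-1}\varphi$ in turn, and hence $\varphi$. The last one determines $\kappa$. This gives (\ref{E:inverse}), the stated orders, and $w_l\bB=\partial^l$ for $l<r$.

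Conversely, take $K$ and any basis $\bB$ of $\gD_{<r}$. The equations $\nabla\bB+vK=0$ and $w\bB=1$ determine a unique triple. It satisfies $\partial\,w_l\bB=w_{l+1}\bB-(w_lv)K$. Comparing orders inductively, we find that $w_lv=0$ for $l\le r-2$ and that $w_{r-1}v$ is a unit.
\end{proof}

The proof is a recipe for computing (\ref{E:inverse}) by differentiation and linear algebra. The frame in which $\bB=(1,\partial,\dots,\partial^{r-1})^t$ will be called \emph{standard}.

\subsection{The correspondence}
Given a triple, the \emph{matrix Weierstra\ss{} equation} for $X,Y\in\Mat_r(O)$ is
\begin{equation}\label{E:W}
\nabla X=\tfrac12(Y\xi+\xi Y),\qquad
\nabla Y=2(X^2\xi+X\xi X+\xi X^2)-\tfrac12g_2\,\xi .
\end{equation}
The second right--hand side equals $\frac12R[X_-,X_+]\xi$.

\begin{lemma}\label{L:ric}
Let $X,Y$ solve (\ref{E:W}), and suppose that $XY=YX$ and $Y^2=R(X)$ at $z=0$. Then these relations hold identically. Moreover, let $(x,y)\in E_0$, where $x$ is not an eigenvalue of $X(0)$. Then $h=\frac12(y+Y)(x-X)^{-1}$ satisfies
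\begin{equation}\label{E:ric}
\nabla h=h\xi h-x\xi-X\xi-\xi X .
\end{equation}
\end{lemma}

\begin{proof}
Put $S=[X,Y]$ and $T=Y^2-R(X)$. Then
$$
\nabla S=\tfrac12[\xi,T],\qquad \nabla T=\tfrac12\bigl[Y_-+Y_+,\,R[X_-,X_+]\bigr]\xi .
$$
The last expression is linear in $S$. So $(S,T)$ solves a homogeneous linear system with zero initial value, and vanishes.

Applying $\nabla$ to $2(x-X)h=y+Y$ gives
$$
2(x-X_-)\nabla h=\bigl(\tfrac12R[X_-,X_+]+(Y_-+Y_+)h_+\bigr)\xi .
$$
Subtract $2(x-X_-)h\xi h=(y+Y_-)h_+\xi$ and use $(y-Y)h=\frac12R[x,X]$. The right--hand side becomes
$$
\tfrac12\bigl(R[X_-,X_+]-R[x,X_+]\bigr)\xi=-2(x-X_-)(x+X_-+X_+)\xi ,
$$
which proves (\ref{E:ric}).
\end{proof}

We recall some facts from \cite[Section 1]{BZ}. On $E_0$, the spectral sheaf $\mathcal F$ of $\CC[L,M]$ is given by the right module $\gD/z\gD$. Its global sections are spanned by $1,\dots,\partial^{r-1}$. The cokernel $\mathcal T$ of $\Gamma(\mathcal F)\otimes\mathcal O_E\to\mathcal F$ is supported in $E_0$; it is the Fourier--Mukai transform of $\mathcal F$ and determines $\mathcal F$.

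\begin{theorem}\label{T:corr}
Take an admissible triple and $X,Y$ as in Lemma \ref{L:ric}. Put $\bF=\bB K-\bG Xv$ and
\begin{equation}\label{E:LM}
L=K^2-wX\bB-\bC Xv,\qquad M=2KL-2wX\bF-wY\bB ,
\end{equation}
all products being taken in $\gD$. Then the following statements hold.
\begin{enumerate}
\item $(L,M)$ is a Weierstra\ss{} pair of rank $r$, independent of the frame.
\item In the standard frame, $\bigl(K,X(0),Y(0)\bigr)\mapsto(L,M)$ is a bijection onto the set of all Weierstra\ss{} pairs of rank $r$. Here $K$ is any operator of order $r$ with invertible leading coefficient, and $X(0),Y(0)$ are any commuting matrices with $Y(0)^2=R(X(0))$.
\item The sheaf $\mathcal T$ is the space of rows $\CC^r$, on which $x$ and $y$ act by $X(0)$ and $Y(0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use repeatedly that an operator is zero if it kills non--zero eigenfunctions of $L$ for infinitely many eigenvalues.

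\smallskip
\noindent
\underline{Step 1} (Eigenfunctions). For $(x,y)$ and $h$ as in Lemma \ref{L:ric}, let $\varphi\ne0$ solve
\begin{equation}\label{E:lax}
\nabla\varphi+\xi h\varphi=0 .
\end{equation}
Put $\psi=w\varphi$ and $\chi=h\varphi$. Equation (\ref{E:lax}) reads $\nabla\varphi+v(w\chi)=0$, so (\ref{E:inverse}) gives $\varphi=\bB\psi$ and $w\chi=K\psi$. In particular $\psi\neq0$. By (\ref{E:ric}),
$$
\nabla\chi+v(x\psi+wX\varphi)=-Xv\psi .
$$
A second application of (\ref{E:inverse}) gives $\chi=\bF\psi$ and $x\psi+wX\bB\psi=K^2\psi-\bC Xv\psi$. Thus $L\psi=x\psi$. Applying $w$ to $2(x-X)\chi=(y+Y)\varphi$, we get $M\psi=y\psi$. It follows that $[L,M]=0$, $M^2=R(L)$ and
\begin{equation}\label{E:div}
\bB M=2\bF L-2X\bF-Y\bB,\qquad w\bF=K .
\end{equation}
The orders and the independence of the frame are visible from (\ref{E:LM}). This proves (1).

\smallskip
\noindent
\underline{Step 2} (Injectivity). Since $\bF$ has order less than $2r$, the first equation in (\ref{E:div}) is the division of $\bB M$ by $L$ with remainder. In the standard frame, it determines $\bF$ and $K$. The entries of $\bF$ have orders $r,\dots,2r-1$ and invertible leading coefficients. Hence $\bB,\bF$ form a basis of $\gD_{<2r}$, and the remainder determines $X$ and $Y$.

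\smallskip
\noindent
\underline{Step 3} (Surjectivity). Let $(L,M)$ be any Weierstra\ss{} pair. With standard $\bB$ and $w=(1,0,\dots,0)$, define $\bF,X,Y,K$ by (\ref{E:div}). In this step, write $x$ and $y$ for right multiplication by $L$ and $M$ on $\gD$. Then $\gD$ is a free $O[x]$--module with basis $\bB,\bF$, and
\begin{equation}\label{E:yB}
2(x-X)\bF=(y+Y)\bB .
\end{equation}
Write $y\bF=\alpha\bB+\beta\bF$ with $\alpha,\beta\in\Mat_r(O[x])$. The equality $y^2\bB=R(x)\bB$ means that
$$
(x-X)\beta=Y(x-X),\qquad 2(x-X)\alpha=R(x)-Y^2 .
$$
A matrix of the form $(x-X)Z$ which does not depend on $x$ is zero. Therefore $\beta=Y$, $XY=YX$, $Y^2=R(X)$ and $\alpha=\frac12R[x,X]$.

Let $(\nabla,v,w)$ be the triple of $K$, so that $\nabla\bB=-\xi\bF$. Write $\nabla\bF=\tilde\alpha\bB+\tilde\beta\bF$. Since $\nabla\bF$ has order at most $2r$, the matrix $\tilde\beta$ does not depend on $x$. Applying $\nabla$ to (\ref{E:yB}), we obtain
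$$
2(x-X)(\tilde\alpha\bB+\tilde\beta\bF)=\bigl(\nabla Y-\tfrac12\xi R[x,X]\bigr)\bB+(2\nabla X-Y\xi-\xi Y)\bF .
$$
The coefficient of $\bF$ gives the first equation in (\ref{E:W}). Modulo matrices $(x-X)Z$ we may replace $x$ by $X_-$, so the coefficient of $\bB$ gives the second.

Finally, let $\psi$ be a common eigenfunction of $L$ and $M$ whose $L$--eigenvalue is not an eigenvalue of $X(0)$. There is one for each such number. By (\ref{E:yB}) we have $\bF\psi=h\bB\psi$, so $\bB\psi$ solves (\ref{E:lax}). By Step 1, the operators (\ref{E:LM}) act on $\psi$ as $L$ and $M$ do. Hence they equal $L$ and $M$.

\smallskip
\noindent
\underline{Step 4} (The sheaf). The module $\mathcal T$ is the quotient of $\gD/z\gD$ by the $\CC[x]$--span of $\bB$ and $y\bB$. By Step 3 it has the $\CC$--basis $\bF$, with $x\bF=X(0)\bF$ and $y\bF=Y(0)\bF$.
\end{proof}

\begin{example}
Let $r=1$ and $K=\partial$. Then $\xi=-1$, and (\ref{E:W}) gives $Y=-X'$ and $X''=6X^2-\frac12g_2$. Formulae (\ref{E:LM}) become (\ref{E:Wall}), with $X$ in place of $\wp$.
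\end{example}

\begin{remark}
The joint eigenvalues $q_i(z)$ of $X(z),Y(z)$ are the poles of $h$ on $E_0$. These are the \emph{Tyurin points}. So (\ref{E:W}) is a form of the Krichever--Novikov equations which remains valid when the points collide or meet a singular point of $E$, and when $\mathcal F$ is not locally free. This answers the question of \cite{BZ} in genus one. A different parametrization of spectral sheaves, by normal forms of operators, is given in \cite{GZ}.
\end{remark}

\section{Closed formulae}\label{S:formulae}

\subsection{Definitions}\label{SS:def}
The \emph{$k$--jet} of a pair is $\bigl(K\bmod z^{k+1},X(0),Y(0)\bigr)$, taken in the standard frame. Let $J_k$ be the set of $k$--jets for which $q_1(0),\dots,q_r(0)$ are distinct smooth points of $E_0$. The matrices are then simultaneously diagonalizable, so $J_k$ is an irreducible variety. A pair is \emph{monic} if $K$ is monic. Monic jets form an irreducible subvariety $J_k^{\rm mon}$. Every pair is monic in the variable $\int(-c)^{1/r}dz$.

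\begin{definition}
Let $\Omega$ be a connected open set in a space whose coordinates are $z$, finitely many constants, and finitely many derivatives $u_\alpha^{(j)}$ of indeterminate functions $u_1,\dots,u_s$. A \emph{closed formula} is a pair of operators with coefficients holomorphic on $\Omega$, which becomes a Weierstra\ss{} pair of rank $r$ for all constants and germs $u_\alpha\in O$ whose jet at $0$ lies in $\Omega$. The resulting pairs are its \emph{members}.
\begin{itemize}
\item It is \emph{general} if, for each $k$, the $k$--jets of its members cover a non--empty open subset of $J_k$ in the classical topology.
\item It is a \emph{general formula for monic pairs} if its members are monic and the same holds with $J_k^{\rm mon}$.
\item It is \emph{of Krichever--Novikov type} if the Tyurin points do not involve the functions $u_\alpha$ with $\alpha\ge r$.
\end{itemize}
\end{definition}

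\subsection{The Tyurin points as coordinates}
Suppose that the points $q_i=(x_i,y_i)$ are distinct and smooth at $z=0$. Then there is a frame with $X=\diag(x_i)$ and $Y=\diag(y_i)$. Put $\omega_i=\xi_{ii}$. The diagonal entries of (\ref{E:W}) are
\begin{equation}\label{E:vel}
x_i'=\omega_iy_i,\qquad y_i'=\tfrac12\omega_iR'(x_i).
\end{equation}
Thus $\omega_i=\gamma_i'$, where $\gamma_i=\int^{q_i}dx/y$. We call the pair \emph{simple} if, in addition, all $\omega_i$ are units. This is a non--empty Zariski open condition on $J_k$ and on $J_k^{\rm mon}$.

For a simple pair, rescale the frame so that $v=e:=(1,\dots,1)^t$. Then $w=(\omega_1,\dots,\omega_r)$. The off--diagonal entries of (\ref{E:W}) say exactly that $A_{ij}=\eta_{ij}\omega_j$ for $i\ne j$, where
$$
\eta_{ij}=\frac{y_i+y_j}{2(x_j-x_i)}=\frac{R[x_i,x_j]}{2(y_j-y_i)}=-\eta_{ji}.
$$
At least one of the two denominators is a unit. The diagonal of $A$ is not restricted by (\ref{E:W}). For columns $\varphi,\tilde\varphi$ put
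\begin{equation}\label{E:D}
\ip{\varphi}{\tilde\varphi}=\sum_i\omega_i\varphi_i\tilde\varphi_i,\qquad
(D\varphi)_i=\varphi_i'+\frac{\omega_i'}{2\omega_i}\varphi_i+\sum_{j\ne i}\eta_{ij}\omega_j\varphi_j,\qquad a=De .
\end{equation}
These depend only on the Tyurin points. Since $\eta$ is skew, $\ip{\varphi}{\tilde\varphi}'=\ip{D\varphi}{\tilde\varphi}+\ip{\varphi}{D\tilde\varphi}$. We multiply columns coordinatewise, and so identify a column with a diagonal matrix.

\begin{proposition}\label{P:levels}
The simple pairs are exactly those given by (\ref{E:LM}) for
$$
X=\diag(x_i),\quad Y=\diag(y_i),\quad \nabla=D+p,\quad v=e,\quad w=\ip{e}{\cdot\,}.
$$
Here the $q_i$ are germs of maps to the smooth locus of $E_0$, with distinct values and non--zero velocities at $0$, and $p\in O^r$ makes the triple admissible. The conditions of levels $0,1,2,3$, imposed in turn, are
\begin{equation}\label{E:levels}
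\sum_i\omega_i=0,\qquad \ip ep=0,\qquad \ip pp=\ip aa,\qquad \ip ap'=\Phi(p),
\end{equation}
where $\Phi(p)=\ip{p}{\,p^2-a^2+2Da}$. Adding $\kappa e$ to $p$ conjugates $K,L,M$ by the function $\exp\int\kappa$.
\end{proposition}

\begin{proof}
The first statement was shown above, and the last is clear from (\ref{E:inverse}). We have $w_l=\ip{v_l^*}{\cdot\,}$ with $v_l^*=(D-p)^le$. In particular $v_1=a+p$ and $v_1^*=a-p$. Level $0$ says that $\ip ee=0$, which implies $\ip ea=0$. Then
$$
w_1v_0=-\ip ep,\qquad w_1v_1=\ip aa-\ip pp,
$$
$$
w_1v_2=\ip{a-p}{D(a+p)+p(a+p)}=\tfrac12\bigl(\ip aa-\ip pp\bigr)'+\ip ap'-\Phi(p).
$$
This gives (\ref{E:levels}).
\end{proof}

\subsection{Ranks up to five}
Level $0$ means that $\gamma_1+\dots+\gamma_r$ is constant. We take $\gamma_1,\dots,\gamma_{r-1}$ as arbitrary functions. It remains to find $p$.

\begin{theorem}\label{T:five}
The following choices of $p$ in Proposition \ref{P:levels} give general closed formulae of Krichever--Novikov type.
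\begin{enumerate}
\item For $r=2$, take any $p$. For $r=3$, take any $p\in e^\perp$. Imposing $\ip ep=1$ for $r=2$, or $\ip pp=\ip aa-1$ for $r=3$, gives a general formula for monic pairs.
\item For $r=4$, take any $b\in e^\perp$ with $\ip bb$ a unit, and put
\begin{equation}\label{E:four}
p=a-2\,\frac{\ip ab}{\ip bb}\,b .
\end{equation}
\item For $r=5$, assume that $\lambda=\ip aa$ is a unit. Choose isotropic vectors $n_\pm$ orthogonal to $e$ and $a$, with $\ip{n_+}{n_-}=1$. For arbitrary functions $f$ and $\kappa$ put
\begin{equation}\label{E:five}
p=\kappa e+\frac f\lambda\,a+\theta\,n_++\frac{\lambda^2-f^2}{2\lambda\,\theta}\,n_- ,
\end{equation}
where $\theta$ is a simple non--zero root of the polynomial $\theta^3\bigl(\Phi(p)-f'\bigr)$ of degree at most six.
\end{enumerate}
Each formula is taken on a small open set of jets where $c\ne0$.
\end{theorem}

\begin{proof}
In each case we check three things: the conditions of levels at most $r-2$ hold; there is a jet with $c\ne0$; and all solutions near that member are obtained. The last property implies generality, since the jets of $q$ and $p$ depend continuously on the jets of a simple pair.

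By the choice of $\omega'(0)$, the vector $a(0)$ can be made any vector of $e^\perp$. By the subsequent choice of $\omega''(0)$, we can add any vector of $e^\perp$ to $Da(0)$. The form $\ip{\cdot}{\cdot}$ is non--degenerate on $e^\perp/\CC e$.

\smallskip
\noindent
(1) Here $c=-\ip ep$ for $r=2$ and $c=\ip pp-\ip aa$ for $r=3$. A pair is monic if and only if $c=-1$. All claims follow.

\smallskip
\noindent
(2) The vector (\ref{E:four}) is the image of $a$ under a reflection fixing $e$. So the conditions of levels $1$ and $2$ hold. Conversely, any solution $p$ for which $\ip{a-p}{a-p}$ is a unit is obtained from $b=a-p$. We have $c=\ip ap'-\Phi(p)$. If $a(0)\notin\CC e$, then $\ip ap$ is a non--constant function of $b$. Hence $c(0)\ne0$ for suitable $b(0)$ and $b'(0)$.

\smallskip
\noindent
(3) The plane $\{e,a\}^\perp/\CC e$ is non--degenerate, so $n_\pm$ are found by extracting a square root. Suppose that $\rho=(\lambda^2-f^2)/(2\lambda)$ is a unit. Then (\ref{E:five}) parametrizes all solutions of
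$$
\ip ep=0,\qquad \ip pp=\ip aa,\qquad \ip ap=f .
$$
The condition of level $3$ becomes the \emph{algebraic} equation $\Phi(p)=f'$. Its left--hand side is a Laurent polynomial in $\theta$ with exponents between $-3$ and $3$. It does not depend on $\kappa$, because $\ip e{Da}=-\lambda$.

The vector $Da$ enters the coefficient of $\theta$ through the term $2\ip{n_+}{Da}$. So we can arrange that this Laurent polynomial is not constant at $z=0$. Choose $\theta(0)$ with $\Phi_\theta:=\partial\Phi/\partial\theta\ne0$, and let $f'(0)$ be the corresponding value of $\Phi$. By the implicit function theorem, $\theta$ is a holomorphic function of $f$, $f'$ and the jets of $q$, and all nearby solutions are obtained.

It remains to achieve $c\neq0$. We have $c=\ip{v_2^*}{v_2}$. The derivative $f''$ enters $v_2$ and $v_2^*$ linearly, with coefficients $\zeta$ and $-\zeta$, where
$$
\zeta=\frac{\partial p}{\partial f'}=\frac{n_+-\rho\,\theta^{-2}n_-}{\Phi_\theta},\qquad
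\ip\zeta\zeta=-\frac{2\rho}{\theta^2\Phi_\theta^2}\ne0 .
$$
Hence $c(0)$ is a polynomial of degree exactly two in the free number $f''(0)$.
\end{proof}

\begin{example}
Let $r=2$, $q_2=(x_1,-y_1)$ and $p=\frac1{2\omega_1}(1,-1)^t$. Both coordinates of $a$ equal $a_1=x_1''/(2x_1')$, and $X$ is scalar. We get
$$
L=K^2-2x_1,\qquad K=(\partial+a_1)(\partial-a_1)-\frac{R(x_1)}{4x_1'^2}.
$$
This is Gr\"unbaum's self--adjoint family \cite{Gru}. For $x_1=-z$ and $g_2=0$ it is Dixmier's operator $(\partial^2+z^3+\frac14g_3)^2+2z$.
\end{example}

Pairs with rational coefficients were described in rank two by Grinevich \cite{Gri} and in rank three by Mokhov \cite{Mo2}. In rank four we obtain the following statement, in which the operators need not be monic.

\begin{corollary}
Consider a simple pair of rank four such that the $x_i(0)$ are distinct and $\ip{a-p}{a-p}$ is a unit. For every $k$ there is a pair with the same $k$--jet, and so with the same spectral sheaf, whose coefficients lie in $\CC(z)$.
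\end{corollary}

\begin{proof}
The divisor $\sum_i[q_i(z)]$ moves in a fixed linear system $\mathbb P^3$. By Lagrange interpolation, the vectors $b\in e^\perp$ are those of the form
$$
b_i=\frac{\beta_0+\beta_1x_i+\beta_2x_i^2}{\omega_i\prod_{j\ne i}(x_i-x_j)} .
$$
Write $b=a-p$ in this way. Replace the path in $\mathbb P^3$ and the functions $\beta_m$ by Taylor polynomials of high order, and apply (\ref{E:four}). The new points $q_i$ are algebraic over $\CC(z)$ and are permuted by the Galois group. The operators (\ref{E:LM}) are rational in the data and their derivatives, and do not depend on the ordering of the points. So their coefficients lie in $\CC(z)$.
\end{proof}

\subsection{The cuspidal cubic}
The substitution below is a Darboux transformation at the singular point, written in matrix form; compare \cite{LP}.

\begin{proposition}\label{P:cusp}
If $g_2=g_3=0$, then there is a general closed formula in every rank.
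\end{proposition}

\begin{proof}
When the Tyurin points are smooth, we can write $X=N^{-2}$ and $Y=-2N^{-3}$ with $N=-2XY^{-1}$. Then (\ref{E:W}) is equivalent to
\begin{equation}\label{E:N}
\nabla N=N^{-1}\xi N-\xi+N\xi N^{-1}.
\end{equation}
Indeed, (\ref{E:N}) gives $\nabla N^{-2}=-(N_-^{-3}+N_+^{-3})\xi$ and $\nabla N^{-3}=-(N_-^{-4}+N_-^{-2}N_+^{-2}+N_+^{-4})\xi$, which is (\ref{E:W}). The converse follows from uniqueness of solutions.

For $\widetilde\nabla=\nabla-[N^{-1},\xi]$, equation (\ref{E:N}) reads $\widetilde\nabla N=\xi$. Admissibility is not affected by this change. Indeed, adding a matrix $\xi Z$ to $\nabla$ changes each $v_k$ by a combination of the earlier ones, while a matrix $Z\xi$ kills $v_0,\dots,v_{r-2}$.

Pass to a frame in which $\widetilde\nabla=\partial$. An admissible triple is then given by an arbitrary column $v=g$ with invertible Wronskian and by $w=\rho g^*$. Here $\rho$ is any unit, and $g^*g^{(j)}=\delta_{j,r-1}$ for $j<r$. It remains to solve $N'=\rho\,gg^*$ without quadratures.

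Choose a maximal set of entries of $gg^*$ whose Wronskian is not identically zero as a function of the jets of $g$. Let $\Theta$ be the monic operator having them as a fundamental system. By maximality, $\Theta$ kills all entries of $gg^*$. Lagrange's identity gives a bidifferential operator $\Lambda$ with $f\,\Theta^*u-u\,\Theta f=\Lambda(f,u)'$. Put
$$
\rho=\Theta^*u,\qquad N=N_0+\Lambda(gg^*,u),
$$
with an arbitrary function $u$ and a constant matrix $N_0$. Every $\rho$ has this form. So we obtain all solutions for which the chosen Wronskian is a unit, and this is a non--empty open condition on jets.
\end{proof}

\section{Non--existence of closed formulae}\label{S:no}

\subsection{The method}
We examine how a formula depends on the highest derivative of an arbitrary function. This argument goes back to Hilbert \cite{Hi}. Theorem \ref{T:monic} is an instance of the ruled manifold criterion of control theory; see \cite{Ro}.

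Near the jet of a simple member, all the objects of Sections \ref{S:matrix} and \ref{S:formulae} are holomorphic functions of $z$, the constants and finitely many $u_\alpha^{(j)}$. Indeed, they arise from $L$ and $M$ by division, differentiation and diagonalization. The relations between them hold identically in these variables.

Let $K^\natural$ be the unique conjugate of $K$ by a function which has no term $\partial^{r-1}$.

\begin{lemma}\label{L:count}
Near the jet of any member of a general formula, $K^\natural$ involves at least $r$ of the functions $u_\alpha$. For a general formula for monic pairs, it involves at least $r-1$ of them.
\end{lemma}

\begin{proof}
Suppose that it involves only $m$ of them. By analytic continuation, this is so on all of $\Omega$. The $k$--jet of $K^\natural$ at $0$ is then given by a holomorphic map of rank at most $mk+\mathrm{const}$. By generality, its image has interior points in a space of dimension $r(k+1)$, or $(r-1)(k+1)$ in the monic case. Now apply Sard's theorem and let $k\to\infty$.
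\end{proof}

\subsection{Monic pairs}

\begin{theorem}\label{T:monic}
For $r\ge4$ there is no general closed formula for monic pairs.
\end{theorem}

\begin{proof}
Consider the flag $V$ with $V_k=\mathrm{span}(v_0,\dots,v_{k-1})$, in the frame of Proposition \ref{P:levels}. We impose the following Zariski open condition at $z=0$:
$$
(*)\quad\text{a diagonal matrix mapping each $V_k$ into $V_{k+1}$ is scalar.}
$$
Modulo scalars, such a matrix is a multiple of $\diag(v_1)$. So $(*)$ holds if $e,v_1,v_2,v_1^2$ are independent. For $r\ge4$ and any $K$, this is achieved by a general choice of the eigenvectors of $X(0),Y(0)$. A general formula therefore has a simple member satisfying $(*)$. We work near its jet.

Write $\nabla=\partial+B+\Gamma$, where $B$ is diagonal and $\Gamma=(\eta_{ij}\omega_j)_{i\ne j}$. Conjugation by a function changes neither $q$, $V$, $c$ nor $K^\natural$, so we may assume that $B$ is traceless. Let $G$ be a basis adapted to $V$, with first column $e$, depending holomorphically on $V$. Since $\nabla V_k\subset V_{k+1}$, the matrix
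$$
\widetilde A=G^{-1}G'+G^{-1}(\Gamma+B)G
$$
vanishes below its subdiagonal. Let $c_1,\dots,c_{r-1}$ be its subdiagonal entries, and write $wG=(0,\dots,0,c_0)$. As the pair is monic,
\begin{equation}\label{E:prod}
c_0c_1\cdots c_{r-1}=wv_{r-1}=\pm1 .
\end{equation}

Suppose that $(q,V)$ involves one of the arbitrary functions $u$. Let $u^{(n)}$ be the highest derivative which occurs, and put $t=u^{(n+1)}$. Then $w$, $c_0$, $\Gamma$ and $G'$ are affine functions of $t$. By $(*)$, the vanishing of $\widetilde A$ below the subdiagonal is a linear system which determines $B$. Its coefficients do not depend on $t$ and its right--hand side is affine in $t$. So $B$ and all $c_k$ are affine in $t$.

By (\ref{E:prod}), none of the $c_k$ depends on $t$. Hence $w$ does not depend on $t$, which means that $q$ does not involve $u^{(n)}$. Moreover,
$$
\frac{\partial\widetilde A}{\partial t}=G^{-1}\frac{\partial G}{\partial u^{(n)}}+G^{-1}\frac{\partial B}{\partial t}\,G
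$$
is upper triangular. Its first column shows that $(\partial B/\partial t)e\in\CC e$, so $\partial B/\partial t=0$. Thus $G^{-1}\partial G/\partial u^{(n)}$ is upper triangular, and $V$ does not involve $u^{(n)}$ either. This is a contradiction.

So $(q,V)$ involves no arbitrary function. Then neither do $w$, $\Gamma$, $B$ and $K^\natural$, contrary to Lemma \ref{L:count}.
\end{proof}

\subsection{Rank at least six}
Put $m=\lfloor r/2\rfloor$. Call a simple pair \emph{degenerate} if at $z=0$ there is a vector $\zeta\notin\CC e$ such that
\begin{equation}\label{E:deg}
\begin{gathered}
\ip{v_l^*}{\zeta}=\ip{v_l}{\zeta}=0\quad(0\le 2l\le r-3),\qquad \ip\zeta\zeta=0,\\
\ip{v_{m-1}^*-v_{m-1}}{\zeta}=0\quad\text{if $r$ is even.}
\end{gathered}
\end{equation}
These equations depend only on the point $[\zeta]\in\mathbb P(e^\perp/\CC e)$, so degeneracy is a Zariski closed condition. Conjugation by a function changes each $v_l$ and $v_l^*$ by earlier ones, and so preserves (\ref{E:deg}).

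\begin{lemma}\label{L:nondeg}
For every $r\ge6$ there are simple pairs which are not degenerate.
\end{lemma}

\begin{proof}
Take $K=\partial^r$ and evaluate its triple at $z=0$. Choose a symmetric bilinear form on $\CC^r$ such that $\ip v{\cdot\,}=w$ and $v_1,\dots,v_{r-2}$ are orthonormal. Any such form is non--degenerate. In a general orthogonal basis, $v$ has no zero coordinate. Rescale the basis so that $v=e$. Let $X(0),Y(0)$ be diagonal in this basis, with distinct smooth joint eigenvalues. Theorem \ref{T:corr} gives a simple pair whose form (\ref{E:D}) at $z=0$ is the chosen one.

Let $\zeta$ satisfy (\ref{E:deg}). The equations $\ip{v_l^*}\zeta=w_l\zeta=0$ mean that $\zeta\in\mathrm{span}(v_0,\dots,v_m)$. If $r$ is odd, the equations $\ip{v_l}\zeta=0$ give $\zeta\equiv\beta v_m$ modulo $e$, and isotropy gives $\beta=0$. If $r$ is even, they give $\zeta\equiv\alpha v_{m-1}+\beta v_m$, with $\alpha^2+\beta^2=0$. Since $w_{m-1}v_m=\pm1$, the last equation in (\ref{E:deg}) is $\alpha=\pm\beta$. In both cases $\zeta\in\CC e$.
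\end{proof}

\begin{theorem}\label{T:six}
For $r\ge6$ there is no general closed formula of Krichever--Novikov type.
\end{theorem}

\begin{proof}
By Lemma \ref{L:nondeg} and the irreducibility of $J_k$, such a formula would have a simple member which is not degenerate. We work near its jet. After conjugation, we may assume that the first coordinate of $p$ is zero.

By Lemma \ref{L:count}, the vector $p$ involves some $u=u_\alpha$ with $\alpha\ge r$. The form $\ip\cdot\cdot$ and the operator $D$ do not involve $u$. Let $u^{(n)}$ be the highest derivative occurring in $p$, and put $\zeta=\partial p/\partial u^{(n)}$. By induction on $k\ge1$, the vectors $v_k=(D+p)^ke$ and $v_k^*=(D-p)^ke$ involve no derivative beyond $u^{(n+k-1)}$, and
$$
\frac{\partial v_k}{\partial u^{(n+k-1)}}=\zeta,\qquad \frac{\partial v_k^*}{\partial u^{(n+k-1)}}=-\zeta .
$$
We now differentiate the identities $\ip{v_l^*}{v_k}=0$, which hold for $k+l\le r-2$.
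\begin{itemize}
\item Let $2l\le r-3$. Differentiating $\ip{v_l^*}{v_{l+1}}$ and $\ip{v_{l+1}^*}{v_l}$ with respect to $u^{(n+l)}$ gives $\ip{v_l^*}\zeta=\ip{v_l}\zeta=0$.
\item Since $r\ge6$, we have $\ip{v_2^*}{v_2}=0$. Differentiating twice with respect to $u^{(n+1)}$ gives $\ip\zeta\zeta=0$.
\item Let $r=2m$. Differentiating $\ip{v_{m-1}^*}{v_{m-1}}$ with respect to $u^{(n+m-2)}$ gives $\ip{v_{m-1}^*-v_{m-1}}\zeta=0$.
\end{itemize}
Thus $\zeta$ satisfies (\ref{E:deg}). It is non--zero on a dense set of jets and its first coordinate vanishes, so there $\zeta\notin\CC e$. The solvability of (\ref{E:deg}) is a closed condition. Hence the chosen member is degenerate, a contradiction.
\end{proof}

\subsection{Summary}
The Main Theorem follows from Theorems \ref{T:five}, \ref{T:monic}, \ref{T:six} and Proposition \ref{P:cusp}. The resulting picture is as follows.

\smallskip
\noindent
1.~In every rank and on every Weierstra\ss{} cubic, all pairs are given by (\ref{E:LM}), where $K$ is arbitrary and $X,Y$ solve (\ref{E:W}). The initial value of $(X,Y)$ is the Fourier--Mukai transform of the spectral sheaf.

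\smallskip
\noindent
2.~For $r\le5$, the general pair is obtained without integration. One prescribes the Tyurin points, forms $D$ and $a$ by (\ref{E:D}), takes $p$ from Theorem \ref{T:five}, and applies (\ref{E:inverse}) and (\ref{E:LM}). For $r=4,5$, passing to monic operators costs one quadrature, which cannot be avoided.

\smallskip
\noindent
3.~For $r\ge6$, no general closed formula is of Krichever--Novikov type, and there is none for monic pairs. A formula of another kind exists on the cuspidal cubic. Whether one exists on a smooth or nodal cubic remains open.

\end{document}
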